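\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{The Higher-Order Voronoi Diagram of\\ Polygonal Sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the order-$k$ Voronoi diagram of $m$ connected polygonal sites, with $n$ segments and $I$ crossings in total, has complexity $O(n+k(m-k)+I)$. In the Euclidean plane this is tight for every $k$, every $n\ge 2m$ and every $I\le n^2$. The result extends the bound of Papadopoulou and Zavershynskyi for line segments. For disjoint simple polygons it improves the recent bound $O(\min\{k(n-k),(m-k)^2n\})$ of Bae, Oliver and Papadopoulou to $\Theta(n+k(m-k))$. We also find the exact maximum numbers of faces and vertices for disjoint connected sites, namely $(2k-1)(m-k)+1$ and $4k(m-k)-2m$, whatever the shapes of the sites. The upper bounds hold in every $L_p$ metric, $1\le p\le\infty$, and for more general convex distance functions. They also hold for disconnected sites, with $m$ replaced by the total number of components.
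\end{abstract}

\section{Introduction}

The \emph{order-$k$ Voronoi diagram} of a family of $m$ sites groups together the points of the plane that agree on which $k$ sites are nearest. The extreme orders $k=1$ and $k=m-1$ give the nearest-site and the farthest-site diagram.

Lee~\cite{Lee} proved that the diagram of $n$ points has complexity $O(k(n-k))$. Papadopoulou and Zavershynskyi~\cite{PZ} obtained the same bound for $n$ disjoint line segments in the $L_p$ metrics. For segments with $I$ crossings they proved $O(k(n-k)+I)$, and showed that the term $I$ can be dropped when $k\ge n/2$. Bohler et al.~\cite{Bohler} established the tight bound $(2k-1)(n-k)+1$ on the number of faces in abstract Voronoi diagrams, in which every bisector is a single unbounded curve.

Polygons lie outside that framework. Their bisectors may be closed curves, and they consist of many pieces. For $m$ disjoint connected polygonal sites with $n$ segments in total, Cheong et al.~\cite{Cheong} showed that the farthest-site diagram has complexity $O(n)$ and at most $2m-2$ faces. For arbitrary $m$ sets of segments with $I$ crossings, Bae~\cite{Bae} showed that it has worst-case complexity $\Theta(mn+I)$. Intermediate orders were treated only recently, by Bae, Oliver and Papadopoulou, through color Voronoi diagrams~\cite{BOP25,BOP26}. Their bound for disjoint simple polygons, the best we know of, is
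\[
O\bigl(\min\{k(n-k),\,(m-k)^2n\}\bigr)\qquad\text{\cite[Corollary~15]{BOP26}.}
\]

In this paper we determine the worst-case complexity for all orders. A site may be any finite union of segments. If the sites have $\kappa$ connected components in total, we prove that the diagram has complexity
\[
O\bigl(n+k(\kappa-k)+I\bigr).
\]
For connected sites $\kappa=m$, and we give a matching lower bound. Thus the number of segments enters only additively. For example, the middle-order diagram of $\sqrt n$ disjoint polygons has linear size, where the earlier bound was $O(n^{3/2})$. We further show that there are at most $(2k-1)(\kappa-k)+1+2I$ faces. Hence the exact bounds of~\cite{Bohler} for simple sites and of~\cite{Cheong} for $k=m-1$ are instances of one formula. For $k\ge m/2$, crossings between two sites that are single segments can be ignored, which recovers the corresponding statement of~\cite{PZ}. This phenomenon already fails for chains of two segments.

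The proof studies the set of points for which a fixed site is among the $k$ nearest. For a segment this set is weakly star-shaped~\cite[Lemma~3.3]{PZ}; for point sites see also~\cite{Claverol}. We add up the Euler characteristics of these sets. This replaces the face-by-face induction of~\cite{Lee,PZ,Bohler} and the random sampling of~\cite{BOP25,BOP26}. Integration with respect to the Euler characteristic is classical~\cite{Viro}, and related topological counts for point sites appear in~\cite{Biswas}. Bohler et al.\ rely on the fact that the first $k$ orders together have at least $k(k+1)$ unbounded edges. For polygons this is false. Our key step shows that the missing unbounded edges are paid for by holes in the above sets.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:regions} bounds the number of components of the set associated with a site, and Section~\ref{sec:complexity} proves the upper bounds. Section~\ref{sec:segments} treats crossings between single segments. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

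\section{Preliminaries}\label{sec:prelim}

A \emph{site} is a non-empty finite union of closed segments, any two of which are disjoint or meet only in a common endpoint. A segment may be a single point. A simple polygon is represented by its boundary. Let $S$ be a family of $m\ge2$ sites with $n$ segments in total, and let $1\le k\le m-1$. We write $\kappa_s$ for the number of components of $s$, and $\kappa=\sum_s\kappa_s$, so that $m\le\kappa\le n$. For $s\ne t$, let $I(s,t)$ be the number of intersecting pairs formed by a segment of $s$ and a segment of $t$. Put $I_s=\sum_{t\neq s}I(s,t)$ and $I=\frac12\sum_sI_s$.

Let $\gamma$ be the gauge of a compact convex set that has the origin in its interior, and let $d(x,s)=\min_{p\in s}\gamma(p-x)$. To exclude infinite oscillation we assume that $\gamma$ is definable in an o-minimal expansion of the real field. This covers all semialgebraic unit balls and, by~\cite{Wilkie}, all $L_p$ metrics. All sets below are then definable. In particular they can be triangulated, and they have finitely many components, each path-connected~\cite{vdD}.

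To handle degenerate inputs we allow weights, and we compare sites by the functions
\[
f_s(x)=d(x,s)-w_s .
\]
The words \emph{closer}, \emph{farther} and \emph{tied} refer to these functions. The \emph{bisector} of $s$ and $t$ is the set $\{f_s=f_t\}$. A \emph{proper crossing} is a point that lies on exactly two segments, which are non-parallel and contain it in their interiors. We use the following conditions.
\begin{itemize}
\item[(G1)] No four sites are tied at a point.
\item[(G2)] If $s$ and $t$ are tied at $x$, and $x$ is not a proper crossing of $s$ and $t$, then near $x$ their bisector is a simple arc through $x$ across which $f_s-f_t$ changes sign.
\item[(G3)] If $s,t,u$ are tied at $x$, then $(f_s-f_t,f_s-f_u)$ is a local homeomorphism at $x$.
\end{itemize}

\begin{definition}
$S$ is in \emph{general position} if all weights are zero, different sites meet only in proper crossings, and (G1)--(G3) hold. An arbitrary $S$ is \emph{tie-broken} if (G1)--(G3) hold, and the weights are distinct, positive, and smaller than $\gamma(q-p)$ for all points $p,q$ on disjoint segments.
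\end{definition}

We always assume one of these two settings. In the Euclidean metric, (G1)--(G3) follow from the usual assumption that no circle touches four features (endpoints or open segments), because three distinct unit gradients are affinely independent. A small perturbation of the endpoints achieves this assumption. The second setting is available for every input and every $\gamma$.

\begin{lemma}
For any $S$, almost all choices of weights satisfy (G1)--(G3).
\end{lemma}
\begin{proof}
Let $g\colon\R^2\to\R^q$ be continuous and definable. By the triviality theorem~\cite[Chapter~9]{vdD}, almost every $y\in\R^q$ has an open neighborhood $O$ such that $g^{-1}(O)$ is homeomorphic to $O\times g^{-1}(y)$, with $g$ corresponding to the projection onto $O$. The set $g^{-1}(O)$ is open in the plane. So the fiber is empty if $q=3$, finite if $q=2$, and a curve without endpoints or branch points if $q=1$. Apply this to the maps whose coordinates are $d(\cdot,s)-d(\cdot,t)$ for a fixed $s$ and $q$ other sites $t$, with $y$ the vector of the differences $w_s-w_t$.
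\end{proof}

The diagram $\V_k$ is the set of points at which the $k$-th and the $(k+1)$-th smallest values of the $f_s$ coincide. Its \emph{faces} are the components of $\R^2\setminus\V_k$. On a face, the set of $k$ nearest sites is constant. Following~\cite{Lee}, a point at which three sites are tied and $k-1$ sites are strictly closer is a \emph{new} vertex of $\V_k$ and an \emph{old} vertex of $\V_{k+1}$. By (G3) it has degree three in both. In general position, each crossing is also a vertex of $\V_1$, of degree four. Removing the vertices from $\V_k$ leaves its \emph{edges}, which are open arcs or closed curves. Each edge is \emph{defined} by the two sites that are tied on it in positions $k$ and $k+1$.

A piece of an edge defined by $s$ and $t$ is an \emph{elementary arc} if a single segment of $s$ realizes $d(\cdot,s)$ along it, and a single segment of $t$ realizes $d(\cdot,t)$. The \emph{complexity} of $\V_k$ is the number of faces and vertices plus the least number of elementary arcs into which the edges can be cut. In the Euclidean metric and in general position, an elementary arc consists of $O(1)$ straight and parabolic pieces, so this is the usual notion.

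By the triviality theorem applied to the Euclidean norm, there is a circle $C$, enclosing all sites and all vertices of all orders, outside which the sets $\{f_s<f_t\}$ and $\{f_s=f_t\}$ simultaneously have the form (subset of $C$)$\times$(half-line). Each $f_s-f_t$ has finitely many zeros on $C$ and changes sign at each of them. We call such a zero an \emph{end} of the pair $s,t$. The end has \emph{order} $i$ if exactly $i-1$ sites are strictly closer there than $s$ and $t$. The ends of order $i$ correspond to the unbounded ends of edges of $\V_i$.

We use the following notation.
\begin{itemize}
\item $F_k$ is the number of faces of $\V_k$, and $N_k$ is the number of new vertices, with $N_0=0$.
\item $E_k$ is the number of edges that are not closed curves, and $U_k$ is the number of ends of order $k$.
\item $X=I$ in general position, and $X=0$ in the tie-broken setting. Further, $X_1=X$ and $X_k=0$ for $k\ge2$.
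\end{itemize}
Thus $\V_k$ has $N_k+N_{k-1}+X_k$ vertices.

Finally, $\chi$ denotes the Euler characteristic of definable sets, in which an open cell of dimension $q$ counts $(-1)^q$~\cite[Chapter~4]{vdD}. It is additive, so a linear identity between indicator functions gives the same identity between Euler characteristics. For an open set $R\subseteq\R^2$ we have $\chi(R)=c(R)-h(R)$. Here $c(R)$ is the number of components of $R$, and $h(R)$ is the number of its \emph{holes}, the bounded components of $\R^2\setminus R$.

\section{Disconnected Regions}\label{sec:regions}

For a site $s$, define
\[
\rho_s(x)=\bigl|\{t\ne s: f_t(x)\le f_s(x)\}\bigr|,\qquad R_k(s)=\{x:\rho_s(x)<k\}.
\]
The set $R_k(s)$ is open and grows with $k$. It contains exactly those faces of $\V_k$ on which $s$ is among the $k$ nearest sites, and its boundary lies in $\V_k$. It may be disconnected and it may have holes. In this section we bound the number of its components. The first lemma is the argument of~\cite[Lemma~3.3]{PZ}.

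\begin{lemma}\label{lem:star}
Let $s,t$ be non-empty compact sets, let $p\in s$ be nearest to $x$, and let $y$ lie on the segment $xp$. Then
\[
d(y,t)-d(y,s)\ge d(x,t)-d(x,s).
\]
In particular, if $s$ is a site and $x\in R_k(s)$, then $xp\subseteq R_k(s)$.
\end{lemma}
\begin{proof}
We have $d(y,s)\le\gamma(p-y)=d(x,s)-\gamma(y-x)$. The triangle inequality gives $d(y,t)\ge d(x,t)-\gamma(y-x)$.
\end{proof}

For a segment $e$ of $s$, let $J_i(e)$ be the number of components of $e\setminus R_i(s)$. Let $J_i(s)$ be the sum of $J_i(e)$ over the segments of $s$, and let $J_i=\sum_sJ_i(s)$.

\begin{lemma}\label{lem:comp}
For every site $s$,
\[
c(R_i(s))\le\kappa_s+J_i(s)\quad(1\le i\le m-1),\qquad \sum_{i=1}^{m-1}J_i(s)\le I_s .
\]
In general position, $J_i=0$ for $i\ge2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:star}, $R_i(s)$ has at most as many components as $s\cap R_i(s)$. View $s$ as a graph and let $Z=s\setminus R_i(s)$. Delete the segments that meet $Z$, keeping their endpoints. Each deletion adds at most one component. The endpoints in $Z$ are now isolated, and we discard them. For each deleted segment $e$, put back the pieces of $e\setminus Z$. At most $J_i(e)-1$ of them contain no endpoint of $e$, and only these create new components. This proves the first inequality.

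For the second, fix a segment $e$ of $s$. The set $\{x\in e: f_t(x)\le f_s(x)\}$ is the union, over the segments $e'$ of $t$, of the sets $\{x\in e:d(x,e')\le w_t-w_s\}$. By convexity each of these is a closed interval, and it is empty unless $e'$ meets $e$. On $e$ we have
\[
\sum_{i=1}^{m-1}\mathbf 1[\rho_s\ge i]=\sum_{t\ne s}\mathbf 1[f_t\le f_s].
\]
For a finite union of closed intervals, $\chi$ is the number of components. Hence $\sum_iJ_i(e)$ is at most the number of segments of other sites that meet $e$. Now sum over $e$.

In general position $\rho_s\le1$ on $s$, which gives the last claim.
\end{proof}

The next lemma relates the sets $R_i(s)$ to the sets $D(s,t)=\{f_s<f_t\}$.

\begin{lemma}\label{lem:pairs}
For every site $s$,
\[
\sum_{i=1}^{m-1}\chi(R_i(s))=\sum_{t\ne s}\chi(D(s,t)).
\]
If $s$ is connected, then $1-\chi(D(s,t))\ge-I(s,t)$. If in addition $D(s,t)$ contains $C$, then $1-\chi(D(s,t))\ge1-I(s,t)$.
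\end{lemma}
\begin{proof}
On each side of the identity, the indicator functions add up to $m-1-\rho_s$.

If $s$ is connected, Lemma~\ref{lem:comp} for the family $\{s,t\}$ gives $c(D(s,t))\le1+I(s,t)$. This proves the first inequality.

If $D(s,t)$ contains $C$, its complement is bounded. If the complement is non-empty, then $D(s,t)$ has a hole, and the second inequality follows. Otherwise $\chi(D(s,t))=1$. In this case $I(s,t)\ge1$, since if $t$ were disjoint from $s$ we would have $f_t<f_s$ on $t$.
\end{proof}

\section{Structural Properties and Complexity}\label{sec:complexity}

We first express the number of vertices through the sets $R_i(s)$ and the ends (Lemma~\ref{lem:identity}). We then show that holes compensate for missing ends (Lemma~\ref{lem:key}). After bounding the number of faces, we count the elementary arcs.

\subsection{Vertices and faces}

\begin{lemma}\label{lem:identity}
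Let $\Delta_k(s)=\sum_{i=1}^k\bigl(\kappa_s-\chi(R_i(s))\bigr)$. Then
\begin{equation}\label{eq:N}
N_k=2k\kappa-k(k+1)-2X-\sum_{i=1}^kU_i-2\sum_s\Delta_k(s).
\end{equation}
\end{lemma}
\begin{proof}
Count the sets $R_k(s)$ that contain a given point. There are $k$ of them for a point of a face. There are $k-1$ for a point of an edge, for a new vertex, and for a crossing when $k=1$. There are $k-2$ for an old vertex. Since $\chi$ equals $1$ for the plane, $-1$ for an open arc and $0$ for a closed curve,
\begin{equation}\label{eq:sum}
\sum_s\chi(R_k(s))=k+E_k-N_k-2N_{k-1}-X_k .
\end{equation}
Counting degrees gives $2E_k=3N_k+3N_{k-1}+4X_k+U_k$. Eliminating $E_k$, we get
\[
N_k-N_{k-1}=2\sum_s\chi(R_k(s))-2k-U_k-2X_k .
\]
Add these equations for the orders $1,\dots,k$.
\end{proof}

The next lemma generalizes the inequality $\sum_{i\le k}U_i\ge k(k+1)$ of~\cite{Bohler}. For nested sites, that inequality fails as badly as possible: there may be no ends at all.

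\begin{lemma}\label{lem:key}
There is a set $M_k$ of ends of order at most $k$, containing at most two ends of each pair of sites, such that
\[
|M_k|+2\sum_s\Delta_k(s)\ \ge\ k(k+1)-4I .
\]
\end{lemma}
\begin{proof}
Choose a point $o\in C$ at which no two sites are tied. Number the sites $s_0,\dots,s_{m-1}$ from nearest to farthest at $o$. For $l>r$, say that $s_l$ \emph{overtakes} $s_r$ if the two are tied somewhere on $C$. Let $p_r$ be the number of sites that overtake $s_r$.

\medskip\noindent\emph{Choice of the ends.}
Fix $r<k$ and walk once around $C$, clockwise from $o$. Record the first end that each overtaking site has with $s_r$. These ends lie at distinct points, since no three sites are tied on $C$. At the $q$-th recorded end, a site strictly closer than $s_r$ is one of $s_0,\dots,s_{r-1}$ or one of the $q-1$ sites recorded before. So this end has order at most $r+q$. Put the first $\min\{p_r,k-r\}$ recorded ends into $M_k$. Then do the same counterclockwise.

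A pair of sites has an even number of ends, so its first clockwise end differs from its first counterclockwise end. Also, each pair is considered only for its site of smaller index. Therefore $M_k$ contains at most two ends of each pair, and
\begin{equation}\label{eq:M}
|M_k|=2\sum_{r=0}^{k-1}\min\{p_r,k-r\}.
\end{equation}

\noindent\emph{Compensation by holes.}
We claim that for every $r$, with $s=s_r$,
\begin{equation}\label{eq:claim}
\Delta_k(s)\ge\max\{0,\,k-r-p_r\}-I_s .
\end{equation}
By Lemma~\ref{lem:comp},
\begin{equation}\label{eq:term}
\kappa_s-\chi(R_i(s))\ge h(R_i(s))-J_i(s),
\end{equation}
and $\sum_iJ_i(s)\le I_s$. This proves \eqref{eq:claim} if $r+p_r\ge k$. So assume that $r+p_r<k$. On and outside $C$ we have $\rho_s\le r+p_r$. Hence the complement of $R_i(s)$ is bounded for every $i>r+p_r$.

\emph{Case 1: $R_k(s)\ne\R^2$ or $\kappa_s\ge2$.} Let $r+p_r<i\le k$. If $R_i(s)\neq\R^2$, then $R_i(s)$ has a hole. If $R_i(s)=\R^2$, then $R_k(s)=\R^2$, so $\kappa_s\ge2$ and $\kappa_s-\chi(R_i(s))\ge1$. In both cases $\kappa_s-\chi(R_i(s))\ge1-J_i(s)$. There are $k-r-p_r$ such indices $i$. Using \eqref{eq:term} for the other indices, we obtain \eqref{eq:claim}.

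\emph{Case 2: $R_k(s)=\R^2$ and $\kappa_s=1$.} Now $\chi(R_i(s))=1$ for all $i\ge k$. So Lemma~\ref{lem:pairs} gives
\[
\Delta_k(s)=\sum_{i=1}^{m-1}\bigl(1-\chi(R_i(s))\bigr)=\sum_{t\ne s}\bigl(1-\chi(D(s,t))\bigr).
\]
Exactly $m-1-r-p_r$ sites $t$ have index larger than $r$ and do not overtake $s$. For each of them, $D(s,t)$ contains $C$. The two inequalities of Lemma~\ref{lem:pairs} now give $\Delta_k(s)\ge m-1-r-p_r-I_s$. Since $k\le m-1$, this proves \eqref{eq:claim}.

\medskip
Adding \eqref{eq:M} and twice the sum of \eqref{eq:claim} over all $r$ gives
\[
|M_k|+2\sum_s\Delta_k(s)\ge2\sum_{r=0}^{k-1}(k-r)-2\sum_sI_s=k(k+1)-4I.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:identity} and~\ref{lem:key} together yield
\begin{equation}\label{eq:Nbound}
N_k\le 2k(\kappa-k-1)+4I-2X-\Bigl(\sum_{i=1}^kU_i-|M_k|\Bigr),
\end{equation}
where the last bracket is non-negative.

\begin{lemma}\label{lem:faces}
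We have
\[
F_k\le N_{k-1}-k+1+\sum_sc(R_k(s)),
\]
with equality if no $R_k(s)$ has a hole. The total number $\bar E_k$ of edges, closed curves included, is less than $F_k+N_k+N_{k-1}+X_k$.
\end{lemma}
\begin{proof}
Let $B_k$ be the number of bounded components of $\V_k$. Computing $\chi(\R^2\setminus\V_k)$ in two ways gives
\[
F_k-B_k=1+E_k-N_k-N_{k-1}-X_k .
\]
Every closed edge is a bounded component, so $\bar E_k\le E_k+B_k$, and the bound on $\bar E_k$ follows. Combining the displayed equation with \eqref{eq:sum} gives
\[
F_k=N_{k-1}-k+1+\sum_sc(R_k(s))+\Bigl(B_k-\sum_sh(R_k(s))\Bigr).
\]
It remains to show that $B_k\le\sum_sh(R_k(s))$.

Let $\Gamma$ be a bounded component of $\V_k$. Let $\Phi$ be the face that surrounds it, and let $\varepsilon$ be an edge of $\Gamma$ on the boundary of $\Phi$. One of the two sites defining $\varepsilon$, say $s$, satisfies $\Phi\subseteq R_k(s)$. Let $A$ be the component of $\R^2\setminus R_k(s)$ that contains $\varepsilon$.

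The face $\Phi$ contains a closed curve around $\Gamma$, and this curve encloses $A$. Thus $A$ is a hole of $R_k(s)$, and $\Phi$ lies in the unbounded component of $\R^2\setminus A$. The boundary of that component is connected, because $A$ is connected. It lies in $\V_k$ and contains $\varepsilon$, so it lies in $\Gamma$. Hence the pair $(s,A)$ determines $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:count}
If $S$ is in general position, then $\V_k$ has at most
\[
(2k-1)(\kappa-k)+1+2I\ \text{ faces}\qquad\text{and}\qquad 4k(\kappa-k)-2\kappa+4I\ \text{ vertices}.
\]
For an arbitrary tie-broken $S$, the same bounds hold with $3I$ in place of $I$.
\end{theorem}
\begin{proof}
In general position, \eqref{eq:Nbound} gives $N_i\le2i(\kappa-i-1)+2I$. The vertex bound follows by adding $N_k$, $N_{k-1}$ and $X_k$; recall that $N_0=0$ and that $X_k=0$ for $k\ge2$. By Lemmas~\ref{lem:comp} and~\ref{lem:faces},
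\begin{equation}\label{eq:F}
F_k\le N_{k-1}+\kappa-k+1+J_k .
\end{equation}
For $k=1$ use $N_0=0$ and $J_1\le2I$. For $k\ge2$ use $N_{k-1}\le2(k-1)(\kappa-k)+2I$ and $J_k=0$.

In the tie-broken setting use $N_i\le2i(\kappa-i-1)+4I$, $X_k=0$ and $J_k\le2I$.
\end{proof}

For disjoint sites, straightness played no role in this proof, because then $s\subseteq R_1(s)$. So Theorem~\ref{thm:count} holds with $I=0$ for any pairwise disjoint compact definable sets that satisfy (G1)--(G3).

\subsection{Elementary arcs}

\begin{lemma}\label{lem:arcs}
The edges of $\V_k$ can be cut into at most $4(n+J_k)+8\bar E_k$ elementary arcs.
\end{lemma}
\begin{proof}
Cut every closed edge at one point, so that all edges become arcs. Fix a site $s$ with $n_s$ segments, and let $E(s)$ be the number of edges that it defines.

For a segment $e$ of $s$, let $P_e$ be the set of points whose nearest segment in $s$ is $e$, with ties resolved by a fixed order of the segments. Call the components of the sets $P_e\cap R_k(s)$ the \emph{cells} of $s$. They are path-connected and they partition $R_k(s)$.

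Let $x\in P_e\cap R_k(s)$. Apply Lemma~\ref{lem:star} to $e$ and the other segments of $s$, and then to $s$ and the other sites. It shows that the segment from $x$ to a nearest point of $e$ stays in $P_e\cap R_k(s)$. Moreover, $e\cap P_e$ is $e$ with at most its endpoints removed. So $e$ gives rise to at most $1+J_k(e)$ cells, and $s$ has at most $n_s+J_k(s)$ cells.

Let $\varepsilon$ be an edge defined by $s$. It is disjoint from $R_k(s)$, and it has $R_k(s)$ on exactly one side. Take a triangulation compatible with $\varepsilon$ and with all cells. It divides $\varepsilon$ into finitely many pieces, each of which borders a single cell on that side. Merge consecutive pieces that border the same cell. If a piece borders a cell in $P_e$, then $d(\cdot,s)=d(\cdot,e)$ on the piece, by continuity.

The sequence of cells along $\varepsilon$ has no subsequence $Y,Y',Y,Y'$ with $Y\ne Y'$. Otherwise there would be two disjoint paths, one through $Y$ and one through $Y'$, that join alternating points of $\varepsilon$ from the same side and do not meet $\varepsilon$ elsewhere. This contradicts the Jordan curve theorem. So we have a Davenport--Schinzel sequence of order two. If it contains $\lambda(\varepsilon)$ distinct cells, its length is at most $2\lambda(\varepsilon)-1$~\cite{SA}.

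The cells of $s$ and the edges defined by $s$ are pairwise disjoint path-connected sets. The simple bipartite graph that joins each edge to the cells it borders is therefore planar. It follows that
\[
\sum_\varepsilon\lambda(\varepsilon)\le2\bigl(n_s+J_k(s)+E(s)\bigr).
\]
So the edges defined by $s$ are cut into at most $4(n_s+J_k(s)+E(s))$ pieces.

On each edge, overlay the subdivisions that come from its two defining sites. The resulting pieces are elementary arcs. Summing over $s$ and using $\sum_sE(s)=2\bar E_k$ gives the bound.
\end{proof}

Theorem~\ref{thm:count}, Lemmas~\ref{lem:faces} and~\ref{lem:arcs}, and the inequality $J_k\le2I$ give our main result.

\begin{theorem}\label{thm:main}
Let $S$ consist of $m$ sites with $n$ segments, $\kappa$ components and $I$ intersecting pairs of segments from different sites. Assume that $S$ is in general position or tie-broken. For every $1\le k\le m-1$, the order-$k$ Voronoi diagram of $S$ has complexity
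\[
O\bigl(n+k(\kappa-k)+I\bigr).
\]
The implied constant is absolute; in particular, it does not depend on the distance function. For disjoint connected sites, such as disjoint simple polygons, the complexity is $O(n+k(m-k))$.
\end{theorem}

\paragraph{Remark.}
The \emph{refined} diagram of~\cite{BOP25,BOP26} subdivides the plane by the $k$-th nearest site and by the nearest feature of that site. In the Euclidean metric and in general position, it obeys the same bound. Indeed, each of its vertices is a vertex of $\V_{k-1}$ or $\V_k$, a point where the nearest feature changes along an edge of one of these two diagrams, or a vertex of the Voronoi diagram of the features of a single site. There are $O(n)$ vertices of the last kind.

\section{Intersecting Line Segments}\label{sec:segments}

We now show that for large $k$, crossings between single segments do not contribute. We use two facts from~\cite[Lemmas~4.8, 6.1 and~8.1, and Section~8]{PZ}. They hold in every $L_p$ metric for possibly crossing segments, under the general position assumption of that paper, which we adopt in this section in addition to ours.
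\begin{itemize}
\item[(a)] A pair of crossing segments has four ends.
\item[(b)] In a family of $m_0$ segments, the number of ends at which at most $j$ segments are strictly farther than the tied pair is $O(m_0(j+1))$.
\end{itemize}

\begin{theorem}\label{thm:segments}
Let $S$ be in general position in an $L_p$ metric. Let $I_0$ be the number of crossings between two sites that are both single segments. If $k\ge m/2$, then $\V_k$ has complexity $O(n+k(\kappa-k)+I-I_0)$.
\end{theorem}
\begin{proof}
If $k=1$, then $m=2$ and $I_0\le1$, so Theorem~\ref{thm:main} applies. Let $k\ge2$ and $i\in\{k-1,k\}$.

By (a) and Lemma~\ref{lem:key}, the crossing pairs of single segments have at least $2I_0$ ends outside $M_i$. At an end of order greater than $i$, fewer than $m-i$ sites are strictly farther than the tied pair. Apply (b) to the subfamily of single segments. It shows that only $O(m(m-i))$ of these ends have order greater than $i$.

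So the last bracket of \eqref{eq:Nbound}, taken for the order $i$, is at least $2I_0-O(m(m-i))$. Since $X=I$ and $m(m-i)\le4k(\kappa-k)$, we get
\[
N_i=O\bigl(k(\kappa-k)+I-I_0\bigr).
\]
Finally, $J_k=X_k=0$. By \eqref{eq:F} and Lemmas~\ref{lem:faces} and~\ref{lem:arcs}, the complexity is $O(n+N_k+N_{k-1})$.
\end{proof}

When every site is a segment, $m=\kappa=n$ and $I_0=I$. Theorems~\ref{thm:main} and~\ref{thm:segments} then reduce to the bounds of~\cite{PZ}: $O(k(n-k)+I)$ for all $k$, and $O(k(n-k))$ for $k\ge n/2$.

\section{Lower Bounds}\label{sec:lower}

In this section the metric is Euclidean. Each construction is finally perturbed into general position. The first one confirms that disjoint segments attain the value found in~\cite{Bohler} for abstract diagrams.

\begin{lemma}\label{lem:exact}
For every $m$ there are $m$ disjoint segments such that, for every $k$, $\V_k$ has exactly $(2k-1)(m-k)+1$ faces and $4k(m-k)-2m$ vertices.
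\end{lemma}
\begin{proof}
Let $s_i=\{i\}\times[-i^2,i^2]$ for $1\le i\le m$. The two ends of a pair $s_j,s_l$ with $j<l$ correspond to the line through their upper endpoints and the line through their lower endpoints~\cite[Corollary~2.2]{PZ}. The sites strictly closer at such an end are those that meet the open halfplane beyond the line. These are the $s_i$ with $i<j$ or $i>l$. So both ends have order $m-(l-j)$, and $U_i=2i$. This persists under a small perturbation.

Each $R_i(s)$ is connected by Lemma~\ref{lem:comp}. It has no hole: since $s$ is convex, Lemma~\ref{lem:star} shows that $\rho_s$ does not decrease along the ray that leaves a point directly away from its nearest point on $s$. Hence $\Delta_k(s)=0$, and \eqref{eq:N} gives $N_k=2k(m-k-1)$. The number of faces follows from the equality case of Lemma~\ref{lem:faces}.
\end{proof}

\begin{corollary}
For $m$ disjoint connected sites in general position, the maximum number of faces of $\V_k$ is exactly $(2k-1)(m-k)+1$. The maximum number of vertices is exactly $4k(m-k)-2m$.
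\end{corollary}

The second construction shows that crossings matter at every order.

\begin{lemma}\label{lem:grid}
Let $j=\min\{k,m-k\}$, $2j\le\mu\le m$ and $\tau\ge2$, and assume that $\mu=m$ or $\tau=2$. There is a family of $\mu$ polygonal chains with $\tau$ segments each, together with $m-\mu$ points, whose order-$k$ diagram has at least $(\tau-1)^2\mu^2/16$ elementary arcs. If $\mu=m$, $\tau=2$ and $k>m/2$, the chains can be replaced by pairs of segments, with all $2m$ segments pairwise disjoint.
\end{lemma}
\begin{proof}
We begin with unions of lines in place of chains. Let $a=\lceil\mu/4\rceil$ and $b=\mu-a$. Let $\delta>0$ be tiny, and put $\theta=(2j-1)\delta/4$. For $1\le\alpha\le a$, the horizontal site $H_\alpha$ consists of the lines $y=\ell+\alpha\mu\delta$. For $1\le\beta\le b$, the vertical site $G_\beta$ consists of the lines $x=\ell+\beta\delta$. In both cases $\ell=0,\dots,\tau-1$. We call these $\mu$ sites \emph{active}.

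For $0\le\ell,\ell'\le\tau-2$, $1\le\alpha\le a$ and $j\le\beta\le b$, consider the point
\[
z=(\ell+\beta\delta-\theta,\ \ell'+\alpha\mu\delta+\theta).
\]
Both $H_\alpha$ and $G_\beta$ are at distance $\theta$ from $z$. The $j-1$ sites $G_{\beta-j+1},\dots,G_{\beta-1}$ are strictly closer, and all other active sites are strictly farther.

At $z'=z+(\frac12,\frac12)$, the distance to each active site equals $\frac12$ minus its distance from $z$. So $H_\alpha$ and $G_\beta$ are tied at $z'$, exactly $j-1$ active sites are strictly farther, and the other active sites are strictly closer.

If $k\le m/2$, place the $m-\mu$ points far away, and call the points $z$ \emph{witnesses}. If $k>m/2$, place the $m-\mu$ points near $(\frac12,\frac12)$, and call the points $z'$ witnesses; recall that $\tau=2$ if $\mu<m$. In both cases each witness lies on an edge of $\V_k$ defined by $H_\alpha$ and $G_\beta$. At a witness each of these two sites has a unique nearest line, and different witnesses have different pairs of nearest lines. The number of witnesses is
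\[
(\tau-1)^2\,a\,(b-j+1)\ge(\tau-1)^2\mu^2/16 .
\]

The difference of the two tied distances changes sign along a short vertical segment through the witness, and all other relevant inequalities are strict. So a witness persists nearby under any sufficiently small change of the sites in a large bounded window. Replace $H_\alpha$ by the zigzag chain with vertices
\[
\bigl((-1)^\ell L,\ \ell-\tfrac12+\alpha\mu\delta\bigr),\qquad \ell=0,\dots,\tau .
\]
As $L\to\infty$, its $\tau$ segments converge to the lines of $H_\alpha$ on every bounded window. Treat the $G_\beta$ symmetrically. For large $L$, the witnesses lie on elementary arcs with pairwise different pairs of segments.

For the last statement, instead cut each horizontal line down to $\frac14\le x\le\frac34$ and each vertical line down to $\frac14\le y\le\frac34$. The resulting segments are disjoint, and no distance changes near the witnesses $z'$.
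\end{proof}

In particular, $m$ chains of two segments each can have a farthest-site diagram of complexity $\Omega(m^2)$, whereas $m$ segments always give $O(m)$.

\begin{theorem}\label{thm:lower}
Let $1\le k<m$, $n\ge2m$ and $0\le I\le n^2$, and let $\kappa=m$ or $2m\le\kappa\le n$. Among all families of $m$ sites with at most $n$ segments, $\kappa$ components and $I$ crossings, the maximum complexity of the Euclidean order-$k$ Voronoi diagram is
\[
\Theta\bigl(n+k(\kappa-k)+I\bigr).
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound it suffices to attain each of the three terms separately.

\emph{The term $n$.} Let $s$ be a regular polygon with $n-m+1>n/2$ sides, and let the other sites be points very near its center. On the way from the center to the midpoint of a side $e$, the value of $\rho_s$ drops from $m-1$ to $0$. So the path meets the boundary of $R_k(s)$. It does so about halfway, where $e$ is the unique nearest side. Hence every side appears in some elementary arc.

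\emph{The term $k(\kappa-k)$.} For $\kappa=m$, use Lemma~\ref{lem:exact}. Now let $\kappa\ge2m$. If $m=2$, this term is $O(n)$, so assume that $m\ge3$. We place copies of a construction far apart and unite the corresponding sites of all copies. If $k\le m/2$, take $\lfloor\kappa/m\rfloor$ copies of the family of Lemma~\ref{lem:exact}. Each contributes $4k(m-k)-2m\ge k(m-k)\ge km/2$ vertices. If $k>m/2$, take $\lfloor\kappa/(2m)\rfloor$ copies of the disjoint family of Lemma~\ref{lem:grid}. Each contributes at least $m^2/16$ elementary arcs. In both cases the total is $\Omega(k\kappa)$.

\emph{The term $I$.} Let $q=\lfloor\sqrt I\rfloor\le n$ and $j=\min\{k,m-k\}$. If $q\ge2m$, apply Lemma~\ref{lem:grid} with $\mu=m$ and $\tau=\lfloor q/m\rfloor$. If $q<2m$, let $\mu=\lfloor q/2\rfloor$ and $\tau=2$. If now $\mu<2j$, then $I<16j^2\le16k(m-k)$, and Lemma~\ref{lem:exact} suffices. Otherwise apply Lemma~\ref{lem:grid} again. In both applications the sites are connected, and they have at most $n$ segments and at most $(\mu\tau)^2\le I$ crossings. The diagram has $\Omega(\mu^2\tau^2)=\Omega(I)$ elementary arcs.
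\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The Euclidean order-$k$ Voronoi diagram of $m$ connected polygonal sites with $n\ge 2m$ segments has worst-case complexity $\Theta(n+k(m-k)+I)$. For disjoint sites, its maximum numbers of faces and vertices are the same as for line segments.

We have not shown that Theorem~\ref{thm:main} is tight when $m<\kappa<2m$, or that the term $I$ is needed when $n<2m$. Theorem~\ref{thm:segments} shows that this term is sometimes unnecessary in the latter range. Our lower bounds are Euclidean, and particular metrics can behave better: for disjoint segments in $L_\infty$ and $k\ge n/2$, the bound is $O((n-k)^2)$~\cite{PZ}.

Our results are purely combinatorial. An optimal construction algorithm is known for points~\cite{CCZ}. It would be interesting to construct the diagram of disjoint polygons in time close to $n+k(m-k)$.

\end{document}
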